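\documentclass[a4paper,11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Sym}{\mathcal{S}}
\newcommand{\olap}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\one}{\boldsymbol{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{From Hertzsprung's recurrence to\\ the distribution of Hertzsprung patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Claesson showed that the joint distribution of any finite antichain of
  Hertzsprung patterns has the generating function $\sum_m m!R^m$, where
  $R$ is an explicit rational function. We give a short direct proof that
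  needs no marked permutations, clusters or walks. Let $F_k$ count
  permutations with their last $k$ letters ignored. Deleting a few letters
  shows that $F_k=k!+RF_{k+1}$, and the theorem follows by iteration. The
  argument also allows the antichain hypothesis to be dropped.
\end{abstract}

\section{Introduction}

In 1887 Hertzsprung~\cite{Hertzsprung} counted the permutations of
$[n]=\{1,\dots,n\}$ in which no two neighbors differ by $1$. As recounted
in~\cite{Claesson}, he imposed the restriction on the smallest few numbers
only, and found a recurrence for the resulting two-parameter array. The
purpose of this note is to show that this idea also settles the general
problem that now bears his name.

Let $\Sym_n$ be the set of permutations of $[n]$, written as words, and let
$\Sym=\cup_{n\geq0}\Sym_n$. A \emph{factor} of a word is a block of adjacent
letters. An \emph{occurrence} of the \emph{Hertzsprung pattern} $\tau$, a
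nonempty permutation, is a factor obtained by adding the same integer to all
letters of $\tau$. Thus $453$ is an occurrence of $231$ in $614532$. A factor
is an occurrence of some pattern precisely when its letters form an interval
of integers. We write $\tau(\pi)$ for the number of occurrences of $\tau$ in
$\pi$. A set of patterns is an \emph{antichain} if none of its members occurs
in another.

Jackson and Read~\cite{JacksonRead} counted permutations avoiding monotone
patterns, and Myers~\cite{Myers} found the distribution of any pattern that
cannot overlap itself. Claesson~\cite[Theorems 2.1 and 2.6]{Claesson} then
proved that, for every finite antichain $T$,
\begin{equation}\label{main}
  \sum_{\pi\in\Sym}x^{|\pi|}\prod_{\tau\in T}u_\tau^{\tau(\pi)}
  \,=\,\sum_{m\geq0}m!\,R^m,
\end{equation}
where $R$ is a rational function of $x$ and the $u_\tau$, given by explicit
determinants. He follows the cluster method of Goulden and
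Jackson~\cite{GJ}. Occurrences are marked, each marked permutation is
decomposed uniquely as an inflation by clusters and single letters, the marks
are removed by inclusion-exclusion, and the clusters are identified with walks
in a digraph. Barnabei, Castronuovo and Silimbani~\cite{BCS} use the same
decomposition for involutions. We know of no other proof of~\eqref{main}.

In Section~\ref{enumeration} we prove~\eqref{main}, with the same
determinants, without any of these four steps. Let $F_k$ be the analogue of
the left-hand side in which the last $k$ letters of each permutation are
ignored. One lemma about deleting letters and one telescoping sum give
$F_k=k!+RF_{k+1}$, so that
\[
  F_0=0!+R\bigl(1!+R(2!+R(3!+\cdots))\bigr).
\]
Section~\ref{further} is not needed for the proof. There we use the same lemma
to recover the meaning of $R$ in terms of clusters, and to extend~\eqref{main}
to all finite sets of patterns.

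Up to inverting the permutations, the parameter $k$ is Hertzsprung's; the same
device underlies Euler's difference table for derangements~\cite{DR}. Our two
equations are modeled on those of Guibas and Odlyzko~\cite{GO}, who count
words by appending either a letter or a whole pattern. A permutation has no
spare letters to append, and here the ignored letters supply them. The
polynomials $\Omega$ and the matrix $A$ below are Claesson's, as is the
observation that two overlapping occurrences are staggered either upwards or
downwards.

\section{Enumeration}\label{enumeration}

For patterns $\sigma$ and $\tau$, let $\olap(\sigma,\tau)$ be the set of
permutations $\rho$ that begin with an occurrence of $\sigma$, end with an
occurrence of $\tau$, and satisfy
$\max(|\sigma|,|\tau|)<|\rho|<|\sigma|+|\tau|$. Put
\[
  \Omega(\sigma,\tau)=\sum_{\rho\in\olap(\sigma,\tau)}x^{|\rho|-|\sigma|}.
\]
A shared letter fixes the shift between the two occurrences, so there is at
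most one $\rho$ of each length and $\Omega(\sigma,\tau)$ is quickly computed.
The union of two intersecting intervals is an interval. Hence, if an
occurrence of $\sigma$ starts before an occurrence of $\tau$ and ends inside
it, short of its last letter, then together they form an occurrence of a
member of $\olap(\sigma,\tau)$.

Fix $k\geq0$. For a permutation $\pi$ of length at least $k$ we always write
$n=|\pi|-k$. Let $X(\rho)$ be the set of those $\pi$ in which an occurrence
of $\rho$ ends at position $n$, and call that occurrence $\hat\rho$. In
particular, $X(1)$ consists of all permutations of length greater than $k$.

Suppose that $\rho$ begins with an occurrence of $\sigma$, and let
$d=|\rho|-|\sigma|$. For $\pi\in X(\rho)$, let $\pi'\in X(\sigma)$ be obtained
by deleting the last $d$ letters of $\hat\rho$ and standardizing, that is,
renumbering the remaining letters $1,2,\dots$ in order of size. We write
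$\hat\sigma$ for the first $|\sigma|$ letters of $\hat\rho$, and for their
image in $\pi'$. Two occurrences, one in $\pi$ and one in $\pi'$, are
considered the same if they have the same pattern and the same positions.

\begin{lemma}\label{deletion}
  The map $\pi\mapsto\pi'$ is a bijection from $X(\rho)$ to $X(\sigma)$.
  \begin{itemize}
  \item[(a)] If $\sigma=1$, then $\pi$ and $\pi'$ have the same occurrences
    within the first $n-|\rho|$ positions.
  \item[(b)] If $\rho\in\olap(\sigma,\tau)$, then $\pi$ and $\pi'$ have the
    same occurrences within the first $n-d$ positions, except that $\pi'$ may
    have additional ones that properly contain $\hat\sigma$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Shrinking $\hat\rho$ to its first letter is a bijection $X(\rho)\to X(1)$;
  its inverse inflates that letter to a copy of $\rho$. Our map is this
  bijection followed by the inverse of the one for $\sigma$.

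  (a) Take a factor to the left of $\hat\rho$. If its letters are all below,
  or all above, those of $\hat\rho$, then it is merely shifted. Otherwise it
  is an interval neither in $\pi$ nor in $\pi'$.

  (b) The letters of $\hat\sigma$ and of $\hat\tau$ form intersecting
  intervals, neither containing the other. So the deleted letters lie directly
  above or directly below those of $\hat\sigma$. By symmetry we may assume
  that they are $M+1,\dots,M+d$, where $M=\max\hat\sigma$. Let $a$ and $z$ be
  the first and last letters of $\hat\sigma$. The interval $\hat\tau$ contains
  $z$ and $M+1$ but not $a$, so $a<z\leq M$.

  Take a factor within the first $n-d$ positions. If its letters are all at
  most $M$, or all greater than $M$, then it is merely shifted. Otherwise it
  is not an interval in $\pi$, where it lacks $M+1$. If it is an interval in
  $\pi'$, then it contains $M$, which is in $\hat\sigma$, and $M+1$, which is
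  to the left of $\hat\sigma$. Being a factor it then contains $a$, and being
  an interval it then contains $z$. So it properly contains $\hat\sigma$.
\end{proof}

Now let $T$ be a finite antichain, $\uu=(u_\tau)_{\tau\in T}$, and
$\uu-\one=(u_\tau-1)_{\tau\in T}$. Let $A=A(\uu;x)$ be the matrix indexed by
an extra symbol $\eps$ followed by the members of $T$, with first column zero
and
\[
  A_{\eps,\tau}=u_\tau x^{|\tau|},\qquad
  A_{\sigma,\tau}=u_\tau\Omega(\sigma,\tau)\qquad(\sigma,\tau\in T).
\]
Its entries are divisible by $x$, so $1-A$ is invertible over
$\ZZ[\uu][[x]]$. Define the rational function
\begin{equation}\label{C}
  C(\uu;x)=\sum_{\tau\in T}\bigl((1-A)^{-1}\bigr)_{\eps,\tau}
  =\frac{1}{\det(1-A)}\sum_{i=1}^{|T|}(-1)^i\det(1-A:i+1,1).
\end{equation}
Here $(1-A:i+1,1)$ is $1-A$ with row $i+1$ and column $1$ struck out, and the
second equality is Cramer's rule. Finally, let
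$w_j(\pi)=\prod_{\tau\in T}u_\tau^{\tau(\pi(1)\cdots\pi(j))}$ record the
occurrences among the first $j$ letters of $\pi$, and let
\[
  F_k=\sum_{n\geq0}\,\sum_{\pi\in\Sym_{n+k}}w_n(\pi)\,x^n.
\]
Claesson's formula~\eqref{main} is the case $k=0$ of the following result.

\begin{theorem}\label{thm}
  Let $T$ be a finite antichain and $R=x+C(\uu-\one;x)$. For all $k\geq0$,
  \[
    F_k=\sum_{m\geq0}(m+k)!\,R^m.
  \]
\end{theorem}

\begin{proof}
  Put $\Delta_j=w_j-w_{j-1}$. Since $T$ is an antichain, at most one of its
  patterns ends at position $j$. If $\tau$ does, then
  $\Delta_j=(u_\tau-1)w_{j-1}$, and if none does, then $\Delta_j=0$. Let
  \[
    E_\tau=\sum_{\pi\in X(\tau)}\Delta_n(\pi)\,x^n
    =(u_\tau-1)\sum_{\pi\in X(\tau)}w_{n-1}(\pi)\,x^n.
  \]
  The terms of $F_k$ with $n=0$ sum to $k!$. Writing $w_n=w_{n-1}+\Delta_n$ in
  the others gives
  \begin{equation}\label{letter}
    F_k=k!+xF_{k+1}+\sum_{\tau\in T}E_\tau.
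  \end{equation}

  For $\pi\in X(\tau)$ we keep telescoping until we are to the left of
  $\hat\tau$:
  \begin{equation}\label{telescope}
    w_{n-1}(\pi)=w_{n-|\tau|}(\pi)+\sum_{0<d<|\tau|}\Delta_{n-d}(\pi).
  \end{equation}
  Multiply by $x^n$ and sum over $X(\tau)$. By Lemma~\ref{deletion}(a), the
  first term on the right contributes $x^{|\tau|}F_{k+1}$. The term
  $\Delta_{n-d}$ vanishes unless some $\sigma\in T$ ends at position $n-d$.
  Such an occurrence starts before $\hat\tau$, as $T$ is an antichain. So
  this happens precisely when $\pi\in X(\rho)$ for some
  $\rho\in\olap(\sigma,\tau)$ with $|\rho|-|\sigma|=d$, and the pair
  $(\sigma,\rho)$ is then unique. No pattern of $T$ properly contains
  $\sigma$, so $\Delta_{n-d}(\pi)=\Delta_{n-d}(\pi')$ by
  Lemma~\ref{deletion}(b). Hence each pair $(\sigma,\rho)$ contributes
  $x^dE_\sigma$, and
  \begin{equation}\label{pattern}
    E_\tau=(u_\tau-1)\Bigl(x^{|\tau|}F_{k+1}
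      +\sum_{\sigma\in T}\Omega(\sigma,\tau)E_\sigma\Bigr).
  \end{equation}

  In terms of the row vector $E=(F_{k+1},(E_\tau)_{\tau\in T})$, this says
  that $E\,(1-A(\uu-\one;x))=(F_{k+1},0,\dots,0)$. Thus
  $\sum_\tau E_\tau=C(\uu-\one;x)F_{k+1}$, and~\eqref{letter} becomes
  \[
    F_k=k!+RF_{k+1}.
  \]
  Since $R$ is divisible by $x$, iterating this proves the theorem.
\end{proof}

\begin{example}
  Let $T=\{123\}$, $u=u_{123}$ and $k=0$. For $\pi=612345$,
  identity~\eqref{telescope} reads $u^2=1+(u-1)u+(u-1)$. The three terms are
  $w_3(4123)$, $\Delta_5(51234)$ and $\Delta_4(4123)$. They come from
  shrinking $345$ to a letter, $2345$ to $234$, and $12345$ to $123$,
  respectively. As $\Omega(123,123)=x+x^2$, equation~\eqref{pattern} gives
  \[
    R=x+\frac{(u-1)x^3}{1-(u-1)(x+x^2)}.
  \]
\end{example}

\begin{example}
  Let $T=\{12,21\}$ and $u_{12}=u_{21}=0$. Each pattern overlaps only itself,
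  and~\eqref{pattern} reads $E_\tau=-x^2F_{k+1}-xE_\tau$. Therefore
  \[
    F_k=\sum_{m\geq0}(m+k)!\left(\frac{x-x^2}{1+x}\right)^m.
  \]
  Passing to inverses, the coefficient of $x^n$ counts the permutations of
  $[n+k]$ in which $i$ and $i+1$ are not neighbors for any $i<n$. This is
  Hertzsprung's array, and $k=0$ is his original problem.
\end{example}

\section{Clusters and comparable patterns}\label{further}

Claesson splits~\eqref{main} into two statements: that it holds with
$R=x+C(\uu-\one;x)$ when $C$ is the generating function for clusters, and that
this generating function is given by~\eqref{C}. To obtain both in their
original form it remains to check the second.

Let $T$ be a finite antichain of patterns of length at least two. A
\emph{cluster} is a nonempty permutation $\pi$ covered by marked occurrences
of patterns from $T$ which, read from left to right, each meet the next. Its
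weight is $x^{|\pi|}$ times a factor $u_\tau$ for each marked $\tau$. Let
$C_\tau$ be the total weight of the clusters whose last mark is a $\tau$, and
take $k=0$. If there are at least two marks, then the last two form an
occurrence of some $\rho\in\olap(\sigma,\tau)$. For fixed $\sigma$ and $\rho$,
Lemma~\ref{deletion}(b) shows that dropping the last mark and applying
$\pi\mapsto\pi'$ is a bijection onto the clusters whose last mark is a
$\sigma$. Hence
\[
  C_\tau=u_\tau\Bigl(x^{|\tau|}+\sum_{\sigma\in T}\Omega(\sigma,\tau)C_\sigma\Bigr).
\]
So $(1,(C_\tau)_{\tau\in T})$ is the first row of $(1-A)^{-1}$, and
$\sum_\tau C_\tau=C(\uu;x)$ as required. The first statement follows for
infinite antichains too, since the coefficient of $x^n$ on either side
involves only patterns of length at most $n$.

Lemma~\ref{deletion} makes no mention of antichains, and we can use it for an
arbitrary finite set $T$. For words, the corresponding extension was obtained
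with the cluster method by Noonan and Zeilberger~\cite{NZ} and by Bassino,
Cl\'ement, Fayolle and Nicod\`eme~\cite{BCFN}. Give each occurrence of
$\sigma\in T$ the weight $u_\sigma$. For $\tau\in T$, let $U(\tau,d)$ be the
product of the weights of the occurrences in $\tau$, other than $\tau$ itself,
that end among its last $d$ letters. Let $B$ be obtained from $A(\uu-\one;x)$
by replacing each power $x^d$ in column $\tau$ by $U(\tau,d)x^d$.

\begin{theorem}\label{general}
  For any finite set $T$ of patterns, $F_k=\sum_{m\geq0}(m+k)!\,R^m$, where
  $R=x+\sum_{\tau\in T}\bigl((1-B)^{-1}\bigr)_{\eps,\tau}$.
\end{theorem}

\begin{proof}
  Order the occurrences in $\pi$ of patterns from $T$ by their last position,
  putting shorter ones first in case of a tie. Let $w_{<\alpha}$ be the
  product of the weights of those that precede $\alpha$, and define
  \[
    E_\tau=(u_\tau-1)\sum_{\pi\in X(\tau)}w_{<\hat\tau}(\pi)\,x^n.
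  \]
  We use the telescoping identity
  $y_1\cdots y_r=1+\sum_i(y_i-1)y_1\cdots y_{i-1}$ twice. Applied to the
  weights of the occurrences ending at position $n$, it gives~\eqref{letter}.

  Next let $\pi\in X(\tau)$. An occurrence preceding $\hat\tau$ lies to the
  left of $\hat\tau$, lies inside it, or crosses its left end. The crossing
  ones are the $\hat\sigma$ given by the pairs $(\sigma,\rho)$ with
  $\sigma\in T$, $\rho\in\olap(\sigma,\tau)$ and $\pi\in X(\rho)$. Applying
  the identity to their weights gives
  \[
    w_{<\hat\tau}=U(\tau,|\tau|)\,w_{n-|\tau|}
    +\sum_{(\sigma,\rho)}U(\tau,|\rho|-|\sigma|)\,(u_\sigma-1)\,w_{<\hat\sigma},
  \]
  because the occurrences inside $\hat\tau$ that follow $\hat\sigma$ are those
  ending among its last $|\rho|-|\sigma|$ letters. An occurrence that properly
  contains $\hat\sigma$ follows it, so
  $w_{<\hat\sigma}(\pi)=w_{<\hat\sigma}(\pi')$ by Lemma~\ref{deletion}(b).
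  Summing as before we get $E\,(1-B)=(F_{k+1},0,\dots,0)$, and hence
  $F_k=k!+RF_{k+1}$.
\end{proof}

\begin{example}
  For $T=\{12,123\}$, with $u=u_{12}$ and $v=u_{123}$, we have
  \[
    B=\begin{bmatrix}
      0&(u-1)x^2&(v-1)u^2x^3\\
      0&(u-1)x&(v-1)u^2x^2\\
      0&(u-1)x&(v-1)(ux+u^2x^2)
    \end{bmatrix}
  \]
  and $R=x+(u-1)x^2+\bigl((u-1)^2+(v-1)u^2\bigr)x^3+\cdots$. The coefficient
  of $x^3$ in $F_0$ is $u^2v+2u+3$, as inspection of $\Sym_3$ confirms.
\end{example}

\section*{Questions and remarks}

The auxiliary series $E_\tau$ are of interest in their own right. For an
antichain $T$, with $k=0$ and all $u_\sigma=0$, the series $-E_\tau$ counts
the permutations whose only occurrence of a pattern from $T$ is a final
$\tau$. Equation~\eqref{pattern} therefore also solves the analogue of
Penney's game considered in~\cite[Example 2.9]{Claesson}.

For involutions, the series $\sum_m m!R^m$ is replaced by a continued
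fraction~\cite{BCS}. Can that result, too, be derived from a recurrence in the
number of ignored letters?

\end{document}
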